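\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Exh}{\operatorname{Exh}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\def\0{\varnothing}

\begin{document}
\title[Isbell group topologies]{For which prime and which metrizable spaces is the Isbell topology a group topology?}
\author{Claude}
\date{Autonomous unpublished manuscript}
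\maketitle

\begin{abstract}
Let $X$ be the countable prime space determined by an analytic ideal $\I$. It is proved that the Isbell topology on $C(X,\R)$ is a group topology if and only if $\I$ is a P-ideal or a countable union of closed weakly bounded families. The cases in which it equals the compact-open topology are also determined. For the summable ideal, it is a metrizable vector topology that is not locally convex. For a separable metrizable $X$, it is shown that the Isbell topology can be a group topology only if the remainder of $X$ is Menger. The converse holds if the compact subsets of the remainder are countable, and fails in general under the continuum hypothesis.
\end{abstract}

\section{Introduction}

Denote by $C_{\kappa}(X,\R)$ the space of continuous real-valued functions on a completely regular space $X$ with the \emph{Isbell topology}. Dolecki and Mynard proved in \cite{DM} that the addition is continuous at the zero function exactly when $X$ is \emph{infraconsonant}, and that the Isbell topology equals the compact-open topology exactly when $X$ is \emph{consonant}. With Jordan, they then showed that infraconsonance is equivalent to $C_{\kappa}(X,\R)$ being a topological group, and to its being a topological vector space \cite[Corollary 4.6]{DJM}.

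Infraconsonance is a condition on all the compact families of $X$, and these results do not say which spaces satisfy it, beyond the consonant ones. It was asked in \cite[Problems 1.1 and 1.3]{DM} whether there is any other completely regular one, and the interest of a \emph{prime} example (one with a single non-isolated point) was pointed out. Jordan and Mynard report in \cite[Section 3]{JM} that Jordan found a completely regular example. The construction is not given there and we have not seen it, so we claim no priority for the existence of an example.

Our aim is to decide infraconsonance in two classes of spaces. The first is that of countable prime spaces $X_{\I}=\omega\cup\{\infty\}$, where the neighborhoods of $\infty$ are the complements of the elements of an ideal $\I$ on $\omega$. For analytic ideals we give a complete answer (Theorems \ref{th:main} and \ref{th:cons}):

\begin{enumerate}
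\item $C_{\kappa}(X_{\I},\R)$ is a topological group if and only if $\I$ is a P-ideal or a countable union of closed weakly bounded families;

\item $X_{\I}$ is consonant if and only if $\I$ is countably generated or consists of the sets almost disjoint from each term of some sequence of sets.
\end{enumerate}

In particular, every tall analytic P-ideal gives, in ZFC, a countable prime space that is infraconsonant and not consonant. A Hausdorff gap shows that analyticity cannot be omitted in (1). The alternative in (1) resembles Shibakov's theorem that countable sequential analytic groups are metrizable or $k_{\omega}$ \cite{Sh}, which we do not use.

The second class is that of separable metrizable spaces. Jordan characterized the consonant subsets of the Cantor set by a covering game on their complements \cite{J2}. We prove that the remainder of an infraconsonant separable metrizable space is Menger (Theorem \ref{th:menger}). Consequently, a co-analytic such space is Polish, which extends a theorem of Bouziad on consonant spaces \cite{B2}. If the compact subsets of the remainder are countable, then the Menger property characterizes infraconsonance, while the Rothberger property characterizes consonance (Theorem \ref{th:char}). Under the continuum hypothesis, the restriction on compact sets cannot be dropped (Example \ref{ex:CH}).

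We deduce that there is an infraconsonant non-consonant subset of the Cantor set if $\cov(\mathcal{M})<\mathfrak{d}$, if $\mathfrak{d}=\mathfrak{c}$, or if there is a Sierpi\'{n}ski set. We were not able to remove these assumptions.

\begin{problem}\label{prob}
Is there, in ZFC, a separable metrizable infraconsonant space that is not consonant?
\end{problem}

We shall see that a positive solution would also solve a problem of Aurichi and Dias \cite[Problem 3.14]{AD}.

\section{Generalities}

A family $\mathcal{A}$ of open subsets of $X$, stable under open supersets, is \emph{compact} if every family of open sets with union in $\mathcal{A}$ has a finite subfamily with union in $\mathcal{A}$. We consider only nonempty compact families. The sets $\{f:f^{-1}(O)\in\mathcal{A}\}$, with $\mathcal{A}$ compact and $O\subseteq\R$ open, form a subbase of the Isbell topology. The space $X$ is \emph{consonant} if every compact family is a union of families of the form $\{O:K\subseteq O\}$ with $K$ compact. It is \emph{infraconsonant} if for every compact family $\mathcal{A}$ there is a compact family $\mathcal{B}$ such that $B\cap B'\in\mathcal{A}$ for all $B,B'\in\mathcal{B}$. Consonant spaces are infraconsonant.

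It is convenient to pass to complements. A nonempty family $\U$ of closed sets will be called \emph{$\kappa$-open} if the complements of its elements form a compact family. This means that $\U$ is \emph{hereditary} (stable under closed subsets), and that every downward directed family of closed sets with intersection in $\U$ has an element in $\U$. If $X$ is second countable, it suffices to test decreasing sequences. Finite intersections of $\kappa$-open families are $\kappa$-open. Write
\[
\U\sqcup\V:=\{F\cup G:F\in\U,\ G\in\V\}.
\]
Then $X$ is infraconsonant if and only if for each $\kappa$-open $\U$ there is a $\kappa$-open $\V$ with $\V\sqcup\V\subseteq\U$.

\begin{lemma}\label{lem:chain}
If $X$ is infraconsonant and $\U$ is $\kappa$-open, then there are $\kappa$-open families $\V_i$, $i<\omega$, such that $\V_0\sqcup\dots\sqcup\V_j\subseteq\U$ for every $j$.
\end{lemma}

\begin{proof}
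Choose them so that $\V_0\sqcup\V_0\subseteq\U$ and $\V_{i+1}\sqcup\V_{i+1}\subseteq\V_i$ for each $i$.
\end{proof}

We shall use the following criterion of Jordan without further mention (see also \cite[Lemma 2.2]{DM}).

\begin{lemma}\cite[Lemma 36]{J1}
A regular space is consonant if and only if for every $\kappa$-open family $\U$ there is a compact set $K$ such that all closed sets disjoint from $K$ belong to $\U$.
\end{lemma}

\section{Prime spaces determined by analytic ideals}

In this section $\I$ is an ideal on $\omega$ that contains the finite sets and does not contain $\omega$. Every countable Hausdorff space with exactly one non-isolated point is of the form $X_{\I}$. We identify $n$ with $\{0,\dots,n-1\}$ and subsets of $\omega$ with points of $2^{\omega}$. The words \emph{closed} and \emph{analytic}, applied to families of subsets of $\omega$, refer to the topology of $2^{\omega}$.

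Recall that $\I$ is a \emph{P-ideal} if for every sequence in $\I$ some element of $\I$ almost includes all its terms, and is \emph{tall} if every infinite set has an infinite subset in $\I$. A family $\W$ is \emph{weakly bounded} (in $\I$) if every sequence in $\W$ has a subsequence with union in $\I$; see \cite{LV}. In particular, $\W\subseteq\I$. A sequence with no such subsequence is \emph{strongly unbounded}: each element of $\I$ includes only finitely many of its terms.

\begin{theorem}\label{th:main}
Let $\I$ be analytic. The following are equivalent:
\begin{enumerate}
\item $C_{\kappa}(X_{\I},\R)$ is a topological group (or a topological vector space);
\item $X_{\I}$ is infraconsonant;
\item $\I$ is a P-ideal or a countable union of closed weakly bounded families.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) is in \cite{DM,DJM}. That of (2) and (3) results from Propositions \ref{prop:P}, \ref{prop:wb} and \ref{prop:nec} below.

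The closed subsets of $X_{\I}$ that miss $\infty$ are the elements of $\I$. Hence $\I$ is $\kappa$-open, and in testing consonance or infraconsonance we may restrict ourselves to subfamilies of $\I$. A set containing $\infty$ is compact if and only if it has finite intersection with every element of $\I$. The other compact sets are finite.

\begin{lemma}\label{lem:open}
A nonempty hereditary family $\U\subseteq\I$ is $\kappa$-open if and only if
\begin{equation}\label{eq:tail}
\forall_{I\in\U}\ \forall_{J\in\I}\ \exists_{n<\omega}\quad I\cup(J\setminus n)\in\U .
\end{equation}
\end{lemma}

\begin{proof}
The condition is necessary because the sets $I\cup(J\setminus n)$ decrease to $I$. Conversely, let $\mathcal{D}$ be a downward directed family of closed sets with intersection $I\in\U$. Some $J\in\mathcal{D}$ misses $\infty$, hence belongs to $\I$. Take $n$ as in (\ref{eq:tail}). There is $D\in\mathcal{D}$ with $D\subseteq J$ and $D\cap n\subseteq I$. Then $D\subseteq I\cup(J\setminus n)$, so that $D\in\U$.
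\end{proof}

\begin{lemma}\label{lem:forbid}
Let $(E_t)_{t\in T}$ be nonempty subsets of $\omega$ such that each element of $\I$ includes $E_t$ for only finitely many $t$. Then the elements of $\I$ that include no $E_t$ form a $\kappa$-open family.
\end{lemma}

\begin{proof}
Let $I$ be in this family and $J\in\I$. Each of the finitely many $E_t$ included in $I\cup J$ has a point outside $I$. If $n$ exceeds these points, then $I\cup(J\setminus n)$ includes no $E_t$.
\end{proof}

By a theorem of Solecki \cite{So}, the analytic P-ideals are the ideals
\[
\Exh(\varphi):=\{A\subseteq\omega:\lim\nolimits_n\varphi(A\setminus n)=0\},
\]
where $\varphi$ is a lower semicontinuous submeasure: $\varphi(\0)=0$, $\varphi$ is monotone and subadditive, and $\varphi(A)=\sup_n\varphi(A\cap n)$. Such a $\varphi$ is countably subadditive. Adding $\sum_{n\in A}2^{-n}$ to $\varphi(A)$, we may and do assume that $\varphi$ is positive on singletons.

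Compact families defined by measures appear in \cite{B1} and \cite[Section 5]{DJM}. The point of the next proposition is that the families defined by $\varphi$ already form a base.

\begin{proposition}\label{prop:P}
Let $\I=\Exh(\varphi)$. The families $\U_{\varepsilon}:=\{I\in\I:\varphi(I)<\varepsilon\}$, $\varepsilon>0$, are $\kappa$-open, and every $\kappa$-open family includes one of them. In particular, $X_{\I}$ is infraconsonant.
\end{proposition}

\begin{proof}
Each $\U_{\varepsilon}$ satisfies (\ref{eq:tail}) by subadditivity. Suppose that a $\kappa$-open family $\U$ includes none of them, and choose $I_k\in\I\setminus\U$ with $\varphi(I_k)<2^{-k}$. Let $J_k:=\bigcup_{j\geq k}I_j$. For $l>k$,
\[
\varphi(J_k\setminus n)\leq\sum_{k\leq j<l}\varphi(I_j\setminus n)+2^{1-l},
\]
so that $J_k\in\I$. As $\varphi(J_k)\leq2^{1-k}$, the closed sets $J_k$ decrease to $\0$. Hence some $J_k$ is in $\U$, and so is $I_k$, a contradiction. Finally, $\U_{\varepsilon/2}\sqcup\U_{\varepsilon/2}\subseteq\U_{\varepsilon}$.
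\end{proof}

If $\W$ and $\W'$ are closed and weakly bounded, then so are $\W\cup\W'$, $\W\sqcup\W'$, the hereditary hull of $\W$, and $\W^{(n)}:=\{W\setminus n:W\in\W\}$. Thus, if $\I$ is the union of a sequence of closed weakly bounded families, we may take them nonempty, hereditary and increasing. The next proof adapts the usual argument for $k_{\omega}$-groups.

\begin{proposition}\label{prop:wb}
If $\I$ is a countable union of closed weakly bounded families, then $X_{\I}$ is infraconsonant.
\end{proposition}

\begin{proof}
Let $\U\subseteq\I$ be $\kappa$-open. We claim that if $\K\subseteq\U$ and $\W$ are closed and weakly bounded, then $\K\sqcup\W^{(n)}\subseteq\U$ for some $n$. Otherwise there are $K_n\in\K$ and $W_n\in\W$ with $K_n\cup(W_n\setminus n)\notin\U$. Choose an infinite $M\subseteq\omega$ such that $J:=\bigcup_{n\in M}(K_n\cup W_n)\in\I$ and $(K_n)_{n\in M}$ converges to some $K\in\K$. By (\ref{eq:tail}), $K\cup(J\setminus p)\in\U$ for some $p$. For large $n\in M$ we have $n\geq p$ and $K_n\cap p=K\cap p$. Then $K_n\cup(W_n\setminus n)\subseteq K\cup(J\setminus p)$, a contradiction.

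Write $\I=\bigcup_m\W_m$ as above. Starting with $\K_0:=\{\0\}$, use the claim to choose $n_m$ such that
\[
\K_{m+1}:=\K_m\sqcup(\W_m\sqcup\W_m)^{(n_m)}\subseteq\U .
\]
The family $\V:=\bigcup_p\big(\W_0^{(n_0)}\sqcup\dots\sqcup\W_p^{(n_p)}\big)$ is hereditary. It satisfies (\ref{eq:tail}), because each $J\in\I$ belongs to all but finitely many $\W_m$. Moreover $\V\sqcup\V\subseteq\bigcup_m\K_m\subseteq\U$.
\end{proof}

For the converse we play two kinds of sequences against each other, as is done with fans in topological groups (see \cite{Ba}) and with the Arens space in \cite{DM}.

\begin{proposition}\label{prop:nec}
If $\I$ is analytic and is not a P-ideal, and if $X_{\I}$ is infraconsonant, then $\I$ is a countable union of closed weakly bounded families.
\end{proposition}

\begin{proof}
As $\I$ is not a P-ideal, there are infinite sets $A_0\subseteq A_1\subseteq\dots$ in $\I$ such that each element of $\I$ almost includes only finitely many of them.

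Suppose that the conclusion fails. Let $g:\omega^{\omega}\to\I$ be a continuous surjection, and let $N_s$, $s\in\omega^{<\omega}$, be the basic open subsets of $\omega^{\omega}$. Remove from $\omega^{\omega}$ every $N_s$ whose image is covered by countably many closed weakly bounded families. What remains is a nonempty closed set $P$. If $N_s$ meets $P$, then the closure $\G_s$ of $g(N_s\cap P)$ in $2^{\omega}$ is not weakly bounded, for otherwise $N_s$ would have been removed.

For such an $s$ there is a strongly unbounded sequence $(B_{s,k})_{k<\omega}$ in $\G_s\cap\I$. This is clear if $\G_s\subseteq\I$. If not, take a sequence in $g(N_s\cap P)$ that converges to some $B\notin\I$: a set that includes infinitely many of its terms includes $B$.

Enumerate as $(s_j,n_j)_{j<\omega}$ the pairs $(s,n)$ with $N_s\cap P\neq\0$ and $n<\omega$, and put
\[
E_{j,k}:=(A_j\setminus k)\cup(B_{s_j,k}\setminus n_j).
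\]
If $J\in\I$ includes $E_{j,k}$, then $J$ almost includes $A_j$, and $J\cup n_j$ includes $B_{s_j,k}$. This happens for only finitely many pairs $(j,k)$. By Lemma \ref{lem:forbid}, the family $\U$ of those elements of $\I$ that include no $E_{j,k}$ is $\kappa$-open. By Lemma \ref{lem:chain}, there is a $\kappa$-open $\V$ with $\V\sqcup\V\sqcup\V\subseteq\U$.

The families
\[
\mathcal{H}_n:=\{B\subseteq\omega:\text{all finite subsets of }B\setminus n\text{ belong to }\V\}
\]
are closed, and they cover $\I$ by (\ref{eq:tail}). The Baire theorem in $P$ gives $j$ such that $g(N_{s_j}\cap P)\subseteq\mathcal{H}_{n_j}$, hence $\G_{s_j}\subseteq\mathcal{H}_{n_j}$. By (\ref{eq:tail}) we can choose $k$ with $A_j\setminus k\in\V$. Let $B:=B_{s_j,k}\setminus n_j$. As $B\in\I$, we can choose $p$ with $B\setminus p\in\V$. Finally $B\cap p\in\V$, because $B_{s_j,k}\in\mathcal{H}_{n_j}$. Therefore
\[
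E_{j,k}=(A_j\setminus k)\cup(B\setminus p)\cup(B\cap p)\in\U,
\]
contrary to the definition of $\U$.
\end{proof}

This completes the proof of Theorem \ref{th:main}. Both alternatives in (3) make $\I$ an $F_{\sigma\delta}$ set. Hence no analytic ideal of higher complexity gives a group topology.

\begin{theorem}\label{th:cons}
Let $\I$ be analytic. Then $X_{\I}$ is consonant if and only if $\I$ is countably generated or there are sets $K_n\subseteq\omega$ such that
\begin{equation}\label{eq:perp}
\I=\{A\subseteq\omega:A\cap K_n\text{ is finite for every }n\}.
\end{equation}
\end{theorem}

\begin{proof}
If $\I$ is countably generated, then $X_{\I}$ is completely metrizable, hence consonant \cite{DGL}. If (\ref{eq:perp}) holds, we may assume that $n\in K_n$. Then $\I=\Exh(\varphi)$ for $\varphi(A):=\sup\{2^{-n}:A\cap K_n\neq\0\}$. If $2^{-m}<\varepsilon$, then $\U_{\varepsilon}$ contains all closed sets that miss the compact set $\{\infty\}\cup K_0\cup\dots\cup K_m$. So $X_{\I}$ is consonant by Proposition \ref{prop:P}.

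Conversely, let $X_{\I}$ be consonant. By Theorem \ref{th:main} there are two cases.

Suppose that $\I=\Exh(\varphi)$. Choose compact sets $L_n$ such that all closed sets that miss $L_n$ are in $\U_{2^{-n}}$, and put $K_n:=L_n\cap\omega$. Each element of $\I$ has finite intersection with each $K_n$. By lower semicontinuity, $\varphi(\omega\setminus K_n)\leq2^{-n}$. Hence a set that has finite intersection with each $K_n$ is in $\I$, and (\ref{eq:perp}) holds.

Suppose that $\I=\bigcup_m\W_m$, where the $\W_m$ are nonempty, closed, weakly bounded, hereditary and increasing. If $\bigcup\W_m\in\I$ for all $m$, then $\I$ is countably generated. Assume then that $S:=\bigcup\W_m\notin\I$ for some $m$. The singletons of $S$ are in $\W_m$, so every infinite subset of $S$ has an infinite subset in $\I$. Thus compact sets have finite intersection with $S$. As $\W_p$ is closed and $S\setminus p\notin\W_p$, there is a finite set $E_p\subseteq S\setminus p$ with $E_p\notin\W_p$. An element of $\W_q$ includes no $E_p$ with $p\geq q$. By Lemma \ref{lem:forbid}, the elements of $\I$ that include no $E_p$ form a $\kappa$-open family. But every compact set misses some $E_p$, which contradicts consonance.
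\end{proof}

Neither kind of ideal in Theorem \ref{th:cons} is tall. Therefore:

\begin{corollary}\label{cor:tall}
If a tall analytic ideal $\I$ satisfies condition (3) of Theorem \ref{th:main}, then the Isbell topology on $C(X_{\I},\R)$ is a vector topology strictly finer than the compact-open topology.
\end{corollary}

\begin{example}
There is a countable prime space $X$ such that $C_{\kappa}(X,\R)$ is a metrizable topological vector space that is not locally convex.
\end{example}

\begin{proof}
Let $\varphi(A):=\sum_{n\in A}\frac{1}{n+1}$, so that $\I=\Exh(\varphi)$ is the summable ideal. By Theorem \ref{th:main}, $C_{\kappa}(X_{\I},\R)$ is a topological vector space. By Proposition \ref{prop:P}, the sets
\[
N_{\varepsilon}:=\big\{f:|f(\infty)|<\varepsilon,\ \varphi(\{n:|f(n)|\geq\varepsilon\})<\varepsilon\big\}
\]
form a base at the zero function, so the space is metrizable. Given $\varepsilon>0$, take a finite set $E$ with $\varphi(E)\geq1$ and $\varphi(\{n\})<\varepsilon$ for all $n\in E$. The functions $|E|\chi_{\{n\}}$, $n\in E$, are in $N_{\varepsilon}$, but their average $\chi_E$ is not in $N_1$. Hence $N_1$ includes no convex neighborhood of zero.
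\end{proof}

\begin{example}
Corollary \ref{cor:tall} applies to an ideal that is not a P-ideal.
\end{example}

\begin{proof}
The polynomial growth ideal (see \cite{LV}) is the union of the closed families
\[
\W_m:=\{A:|A\cap2^n|\leq(n+2)^m\text{ for all }n\}.
\]
It is tall. It is not a P-ideal, as it contains sets of every polynomial rate of growth. A sequence in $\W_m$ has a subsequence $(W_i)$ such that $W_i\cap2^i=W\cap2^i$ for some $W\in\W_m$ and all $i$. Then $|2^n\cap\bigcup_iW_i|\leq(n+1)(n+2)^m$, so $\W_m$ is weakly bounded.
\end{proof}

Analyticity cannot be omitted in Theorem \ref{th:main}.

\begin{example}
There is a P-ideal $\I$ such that $X_{\I}$ is not infraconsonant.
\end{example}

\begin{proof}
Let $(A_{\alpha},B_{\alpha})_{\alpha<\omega_1}$ be a Hausdorff gap: both sequences increase modulo finite sets, each $A_{\alpha}\cap B_{\alpha}$ is finite, and no set almost includes all $A_{\alpha}$ while being almost disjoint from all $B_{\alpha}$. The finite sets and the sets $(A_{\alpha}\times\{0\})\cup(B_{\alpha}\times\{1\})$ generate a P-ideal $\I$ on $\omega\times2$. Let $\U$ be the $\kappa$-open family that Lemma \ref{lem:forbid} associates with the sets $\{n\}\times2$. If $\V$ is $\kappa$-open and $\V\sqcup\V\subseteq\U$, then by (\ref{eq:tail}) the set $\{n:\{(n,0)\}\in\V\}$ almost includes every $A_{\alpha}$ and is almost disjoint from every $B_{\alpha}$. This is impossible.
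\end{proof}

\section{Metrizable spaces and their remainders}

From now on $X$ is a dense subspace of a compact metric space $(Z,d)$, and $Y:=Z\setminus X$. Closures are taken in $Z$, and covers of $Y$ consist of open subsets of $Z$. The elements of $\kappa$-open families are closed subsets of $X$. We write $B(C,n):=\{z\in Z:d(z,C)\leq2^{-n}\}$. If $C\subseteq Y$ is compact, then the sets $X\cap B(C,n)$ decrease to $\0$, so they are eventually in any given $\kappa$-open family.

Recall that $Y$ is \emph{Menger} (respectively, \emph{Rothberger}) if for every sequence $(\OO_n)$ of covers of $Y$ one can choose a finite subfamily (respectively, one element) of each $\OO_n$ so that the chosen sets cover $Y$.

\begin{lemma}\label{lem:fan}
Let $X$ be infraconsonant and not open in $Z$. For $s\in\omega^{<\omega}$, let $\G_s$ be a nonempty hereditary family of closed subsets of $X$. Assume that
\begin{itemize}
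\item[(C)] if closed sets $D_n\subseteq X$ decrease to an element of $\G_s$, then for some $n$ the set $D_n$ belongs to $\G_s$ and to every $\G_t$ such that $t$ properly extends $s$ and $t(|s|)\geq n$.
\end{itemize}
Then there are a strictly increasing $\rho\in\omega^{\omega}$ and a $\kappa$-open family $\V$ such that $\V\subseteq\G_{\rho|j}$ for all $j$.
\end{lemma}

\begin{proof}
Choose points $a_i\in Y$ that converge to some $x\in X$. Put
\[
A_{i,n}:=X\cap B(\{a_i\},n),\qquad A_s:=\bigcup_{i<|s|}A_{i,s(i)}.
\]
By density, $a_i\in\cl A_{i,n}$. Let $\U$ consist of the closed subsets $F$ of $X$ such that $x\notin F$, and $F\in\G_s$ whenever $A_s\subseteq F$. This family is hereditary and contains $\0$.

To see that $\U$ is $\kappa$-open, suppose that closed sets $D_n\notin\U$ decrease to $F\in\U$. We may assume that $x\notin D_0$. Then there are $s_n$ with $A_{s_n}\subseteq D_n$ and $D_n\notin\G_{s_n}$. Only finitely many $a_i$ lie in $\cl D_0$, so the lengths of the $s_n$ are bounded. Hence there is $s$ such that, along a subsequence, either $s_n=s$, or $s_n$ properly extends $s$ and $s_n(|s|)\to\infty$. In both cases $A_s\subseteq F$, so that $F\in\G_s$. By (C) and heredity, $D_n\in\G_{s_n}$ for large $n$ in the subsequence, a contradiction.

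Take $(\V_i)$ for $\U$ as in Lemma \ref{lem:chain}, and a strictly increasing $\rho$ with $A_{i,\rho(i)}\in\V_{i+1}$ for all $i$. If $F\in\V_0$, then $F\cup A_{\rho|j}\in\U$. Hence $F\cup A_{\rho|j}\in\G_{\rho|j}$, and $F\in\G_{\rho|j}$. So $\V:=\V_0$ is as required.
\end{proof}

\begin{theorem}\label{th:menger}
If $X$ is infraconsonant, then $Y$ is Menger.
\end{theorem}

\begin{proof}
If $X$ is open, then $Y$ is compact, so assume that it is not. Let $(\OO_i)$ be covers of $Y$. The sets $C_i:=Z\setminus\bigcup\OO_i$ are compact subsets of $X$, and we may assume them nonempty. For $s\in\omega^j$ put
\[
C_s:=C_j\cap\bigcap_{i<j}B(C_i,s(i)),
\]
and let $\G_s$ consist of the closed subsets of $X$ that miss $C_s$. If the sets $D_n$ decrease to $F\in\G_s$, then the compact sets
\[
\cl D_n\cap B(C_j,n)\cap\bigcap_{i<j}B(C_i,s(i))
\]
decrease to $F\cap C_s=\0$, because $C_s\subseteq X$. One of them is therefore empty, which gives (C). Let $\rho$ and $\V$ be given by Lemma \ref{lem:fan}.

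Suppose that some $y\in Y$ lies in $B(C_i,\rho(i)+1)$ for every $i$. Choose $c_j\in C_j$ with $d(y,c_j)\leq2^{-\rho(j)-1}$. For $i<j$,
\[
d(c_j,C_i)\leq2^{-\rho(j)-1}+2^{-\rho(i)-1}\leq2^{-\rho(i)},
\]
so that $c_j\in C_{\rho|j}$. Hence no element of $\V$ contains $c_j$. But $c_j\to y$ and $X\cap B(\{y\},n)\in\V$ for some $n$, a contradiction.

Thus the sets $Z\setminus B(C_i,\rho(i)+1)$ cover $Y$. The $i$-th of them has compact closure disjoint from $C_i$, so it is covered by finitely many elements of $\OO_i$.
\end{proof}

Analytic Menger subsets of $Z$ are $\sigma$-compact \cite{H}, and Polish spaces are consonant \cite{DGL}. This gives the following corollary. For the space of rationals, compare the recent result of \cite{HDW} that the Scott topology on its open sets is not sober.

\begin{corollary}
If $X$ is separable, metrizable and co-analytic (in particular, Borel), then $C_{\kappa}(X,\R)$ is a topological group if and only if $X$ is Polish.
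\end{corollary}

A cover of $Y$ is a \emph{$k$-cover} if each compact subset of $Y$ lies in one of its elements. The space $Y$ satisfies $\mathsf{S}_1(\K,\OO)$ if one can choose one element from each term of any sequence of $k$-covers so as to cover $Y$. Rothberger spaces have this property.

\begin{proposition}\label{prop:S1}
If $X$ is infraconsonant and $Y$ satisfies $\mathsf{S}_1(\K,\OO)$, then $X$ is consonant.
\end{proposition}

\begin{proof}
Let $\U$ be $\kappa$-open and take $(\V_i)$ as in Lemma \ref{lem:chain}. The open sets $V$ with $X\cap\cl V\in\V_i$ form a $k$-cover of $Y$. Choose $V_i$ in the $i$-th cover so that $Y\subseteq\bigcup_iV_i$. Then $K:=Z\setminus\bigcup_iV_i$ is a compact subset of $X$. If a closed subset $F$ of $X$ misses $K$, then so does $\cl F$. Hence $F$ is covered by finitely many $V_i$, and $F\in\U$.
\end{proof}

We turn to the converse of Theorem \ref{th:menger}. A \emph{selection} from a sequence $(\OO_k)$ of families is a finite list of sets $O_k\in\OO_k$ with distinct indices $k$.

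\begin{lemma}\label{lem:weights}
Assume that the compact subsets of $Y$ are countable. Let $(\OO_k)$ be families of open subsets of $Z$ such that each point of $Y$ lies in $\bigcup\OO_k$ for infinitely many $k$. Then there is a $\kappa$-open family $\V$ such that $\cl(F\cup G)$ is covered by a selection from $(\OO_k)$ whenever $F,G\in\V$.
\end{lemma}

\begin{proof}
Say that an open set has \emph{order} $q\geq1$ if it is included in an element of $\OO_k$ for at least $q$ values of $k$. Each point of $Y$ has neighborhoods of every order. Let $\V$ consist of the closed subsets $F$ of $X$ such that $\cl F$ is covered by finitely many open sets $V_i$, of orders $q_i$, with $\sum_i1/q_i<1/2$.

Let closed sets $D_n$ decrease to such an $F$. The set $L:=\bigcap_n\cl D_n\setminus\bigcup_iV_i$ is a compact subset of $Y$, hence is countable. So $L$ is covered by finitely many open sets for which the sum of the reciprocals of the orders is less than $1/2-\sum_i1/q_i$. Together with the $V_i$, they cover some $\cl D_n$. Thus $\V$ is $\kappa$-open.

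If $F,G\in\V$, then $\cl(F\cup G)$ is covered by open sets $V_1,\dots,V_p$ of orders $q_1\leq\dots\leq q_p$ with $\sum_i1/q_i<1$. Then $i/q_i<1$ for each $i$. We can therefore choose successively distinct indices $k_1,\dots,k_p$ such that $V_i$ lies in an element of $\OO_{k_i}$.
\end{proof}

In the $k$-th inning of the \emph{Menger game} on $Y$, the first player chooses a cover and the second player chooses a finite subfamily $\OO_k$ of it. The second player wins if $\bigcup_k\OO_k$ covers $Y$. By a theorem of Hurewicz \cite{H}, the first player has no winning strategy if $Y$ is Menger. We need a known strengthening (see \cite{P}): against each strategy of the first player, there is a play in which every point of $Y$ is covered in infinitely many innings. To obtain it, apply the theorem to the Menger space $Y\times\omega$, replacing each set $V$ by the sets $V\times\{n\}$, $n<\omega$.

Part (2) of the next theorem is essentially known: for subsets of the Cantor set it follows from \cite{J2} and \cite{P}. We include a short proof.

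\begin{theorem}\label{th:char}
Assume that the compact subsets of $Y$ are countable. Then:
\begin{enumerate}
\item $X$ is infraconsonant, that is, $C_{\kappa}(X,\R)$ is a topological group, if and only if $Y$ is Menger;
\item $X$ is consonant if and only if $Y$ is Rothberger.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Necessity is Theorem \ref{th:menger}. Let $Y$ be Menger and let $\U$ be $\kappa$-open. We describe a strategy of the first player, who keeps track of finite families $\mathcal{P}_k\subseteq\U$, starting with $\mathcal{P}_0:=\{\0\}$. In the $k$-th inning she plays all open sets $V$ such that
\[
P\cup(X\cap\cl V)\in\U\quad\text{for every }P\in\mathcal{P}_k .
\]
They cover $Y$, because $P\cup(X\cap B(\{y\},n))$ decreases to $P$ for $y\in Y$. After the answer $\OO_k$, she sets
\[
\mathcal{P}_{k+1}:=\mathcal{P}_k\cup\{P\cup(X\cap\cl V):P\in\mathcal{P}_k,\ V\in\OO_k\}.
\]
In any such play, a closed subset of $X$ covered by a selection from $(\OO_k)$ lies in an element of some $\mathcal{P}_k$, hence belongs to $\U$. Take a play in which every point of $Y$ is covered in infinitely many innings. The family $\V$ of Lemma \ref{lem:weights} then satisfies $\V\sqcup\V\subseteq\U$.

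(2) If $Y$ is Rothberger, then $X$ is consonant by (1) and Proposition \ref{prop:S1}. Conversely, let $X$ be consonant and let $(\OO_k)$ be covers of $Y$. Split $\omega$ into infinite sets $M_m$, $m<\omega$, and let $\V_m$ be given by Lemma \ref{lem:weights} for $(\OO_k)_{k\in M_m}$. Choose compact sets $K_m\subseteq X$ such that all closed subsets of $X$ that miss $K_m$ are in $\V_m$. By Theorem \ref{th:menger}, there are open sets $G_m$ that cover $Y$ and satisfy $K_m\cap\cl G_m=\0$. The set $X\cap\cl G_m$ belongs to $\V_m$, and its closure includes $G_m$. So $G_m$ is covered by a selection from $(\OO_k)_{k\in M_m}$. Hence $Y$ is Rothberger.
\end{proof}

Below, $\mu$ is the usual product measure on $2^{\omega}$. As usual, $\mathfrak{d}$ is the dominating number, $\cov(\mathcal{M})$ is the least number of meager sets that cover $2^{\omega}$, and $\cov(\mathcal{M})\leq\mathfrak{d}\leq\mathfrak{c}$. Subsets of $2^{\omega}$ of cardinality less than $\mathfrak{d}$ are Menger, there is a non-Rothberger subset of cardinality $\cov(\mathcal{M})$, and Rothberger subsets are null; see \cite{FM}. A \emph{Sierpi\'{n}ski set} is an uncountable set that has countable intersection with every null set.

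\begin{corollary}
If $\cov(\mathcal{M})<\mathfrak{d}$, or $\mathfrak{d}=\mathfrak{c}$, or there is a Sierpi\'{n}ski set, then there is $X\subseteq2^{\omega}$ such that the Isbell topology on $C(X,\R)$ is a vector topology strictly finer than the compact-open topology.
\end{corollary}

\begin{proof}
By Theorem \ref{th:char}, it suffices to find a Menger non-Rothberger set $Y\subseteq2^{\omega}$ with no perfect subset. Its complement is then dense. As in \cite[Section 3]{AD}, a Sierpi\'{n}ski set has these properties, and so does a non-Rothberger set of cardinality $\cov(\mathcal{M})$ if $\cov(\mathcal{M})<\mathfrak{d}$.

There remains the case $\cov(\mathcal{M})=\mathfrak{c}$. Enumerate the compact null sets as $(E_{\alpha})_{\alpha<\mathfrak{c}}$ and the compact sets of positive measure as $(P_{\alpha})_{\alpha<\mathfrak{c}}$. Each $E_{\beta}$ is nowhere dense in the support of the restriction of $\mu$ to $P_{\alpha}$. So we can choose $y_{\alpha}\in P_{\alpha}\setminus\bigcup_{\beta\leq\alpha}E_{\beta}$. The set $Y:=\{y_{\alpha}:\alpha<\mathfrak{c}\}$ has outer measure $1$, hence is not Rothberger. It meets each compact null set in fewer than $\mathfrak{c}$ points. Since every perfect set has a null perfect subset, $Y$ includes no perfect set.

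Given covers $\OO_n$ of $Y$, choose a finite subfamily of each $\OO_{2n}$ whose union has measure greater than $1-2^{-n}$. The points that remain uncovered form a compact null set, which contains fewer than $\mathfrak{d}$ points of $Y$. These can be covered by finite subfamilies of the $\OO_{2n+1}$. So $Y$ is Menger.
\end{proof}

By Theorem \ref{th:menger} and Proposition \ref{prop:S1}, the remainder of any separable metrizable infraconsonant non-consonant space is Menger and fails $\mathsf{S}_1(\K,\OO)$. Whether a regular space with these two properties exists in ZFC is \cite[Problem 3.14]{AD}. This is the obstacle to Problem \ref{prob} mentioned in the introduction.

Finally, Theorem \ref{th:char}(1) does not extend to arbitrary remainders.

\begin{example}\label{ex:CH}
Under the continuum hypothesis, there is a dense set $X\subseteq2^{\omega}$ that has Menger complement and is not infraconsonant.
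\end{example}

\begin{proof}
For $s\in\omega^{<\omega}$, let $\mathcal{S}_s$ consist of the unions $\bigcup_{i<|s|}V_i$, where $V_i\subseteq2^{\omega}$ is determined by the first $s(i)$ coordinates and $\mu(V_i)<4^{-i-1}$. Enumerate the Borel null sets, the compact sets of positive measure, and the strictly increasing elements of $\omega^{\omega}$ as $N_{\alpha}$, $P_{\alpha}$ and $\rho_{\alpha}$, $\alpha<\omega_1$.

We choose points $x_{\alpha}$ and compact null sets $K_{\alpha}$ recursively. Take $x_{\alpha}\in P_{\alpha}\setminus\bigcup_{\beta<\alpha}K_{\beta}$, and a compact set $Q$ with $\mu(Q)>1/2$ that misses $\bigcup_{\beta\leq\alpha}(N_{\beta}\cup\{x_{\beta}\})$. Take an infinite, co-infinite $T\subseteq\omega$ with $|T\cap\rho_{\alpha}(i)|\leq i$ for all $i$. By Fubini's theorem there is $a\in2^T$ such that the product probability measure $\nu$ on $\{z:z|T=a\}$ satisfies $\nu(Q)>1/2$. Put $K_{\alpha}:=\{z\in Q:z|T=a\}$. If $V$ is determined by the first $\rho_{\alpha}(i)$ coordinates, then $\nu(V)\leq2^i\mu(V)$. As $\sum_i2^i4^{-i-1}=1/2$,
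\begin{equation}\label{eq:notsmall}
\text{no element of }\textstyle\bigcup_j\mathcal{S}_{\rho_{\alpha}|j}\text{ includes }K_{\alpha}.
\end{equation}

Let $Y:=\bigcup_{\alpha}K_{\alpha}$ and $X:=2^{\omega}\setminus Y$. Since $x_{\alpha}\in X$ for all $\alpha$, the compact subsets of $Y$ are null and $X$ is dense. Since $K_{\alpha}$ is nonempty and misses $N_{\alpha}$, the set $Y$ is not null, hence not closed.

The set $Y$ is Menger. Indeed, given covers $\OO_n$, choose finite subfamilies of the $\OO_{2n}$ that together cover $\bigcap_n\bigcup\OO_n$ up to a null set $N_{\alpha}$. Then $Y\cap N_{\alpha}\subseteq\bigcup_{\beta<\alpha}K_{\beta}$, and this $\sigma$-compact subset of $Y$ can be covered by finite subfamilies of the $\OO_{2n+1}$.

Suppose that $X$ is infraconsonant. Let $\G_s$ consist of the closed subsets $F$ of $X$ such that $\mu(\cl F\setminus S)<4^{-|s|-1}$ for some $S\in\mathcal{S}_s$. To check (C), let the sets $D_n$ decrease to such an $F$, and put $L:=\bigcap_n\cl D_n$. The set $L\setminus\cl F$ is a $\sigma$-compact subset of $Y$, hence is null. So the compact set $L\setminus S$ lies in a clopen set $V$ with $\mu(V)<4^{-|s|-1}$. For large $n$, we have $\cl D_n\subseteq S\cup V$, and $V$ is determined by the first $n$ coordinates. Then $D_n\in\G_s$. Moreover $S\cup V\in\mathcal{S}_t$, so that $D_n\in\G_t$, whenever $t$ properly extends $s$ and $t(|s|)\geq n$.

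Lemma \ref{lem:fan} now gives $\rho=\rho_{\alpha}$ and $\V$. There is a clopen set $W\supseteq K_{\alpha}$ with $X\cap W\in\V$, and $\cl(X\cap W)=W$. Choose $j$ such that $W$ is determined by the first $\rho(j)$ coordinates. As $X\cap W\in\G_{\rho|j}$, there is $S\in\mathcal{S}_{\rho|j}$ with $\mu(W\setminus S)<4^{-j-1}$. The set $W\setminus S$ is also determined by the first $\rho(j)$ coordinates. Hence $K_{\alpha}\subseteq S\cup(W\setminus S)\in\mathcal{S}_{\rho|(j+1)}$, which contradicts (\ref{eq:notsmall}).
\end{proof}

\end{document}
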